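\documentclass[11pt]{article}
\pdfoutput=1
\usepackage{jheppub}

\newcommand\beq{\begin{equation}}
\newcommand\eeq{\end{equation}}

\title{Local lattice models with anomalous current dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We construct translation invariant Hamiltonians on the square lattice in which a conserved current has an anomalous dimension $\Phi$. They have finite range, finitely many states per site and integer charges, and no large $N$ limit is taken. For every rational $\Phi$ in $[-1,0)$ we prove that the entire free energy, as a function of temperature, chemical potential and magnetic field, approaches an explicit scaling form with $z=4$, $\theta=0$ and this value of $\Phi$ as the temperature goes to zero.}

\begin{document}
\maketitle

\section{Introduction}

A scale invariant system in $d$ spatial dimensions with a conserved $U(1)$ charge is described by a dynamical exponent $z$, a hyperscaling violating exponent $\theta$ and an anomalous dimension $\Phi$ for the current. They are defined by the dependence of the free energy density on temperature, chemical potential and magnetic field,
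\beq
\label{scaling}
\omega(T,\mu,B)=T^{(d+z-\theta)/z}\;\Omega\left(\frac{\mu}{T^{(z-\Phi)/z}},\frac{B}{T^{(2-\Phi)/z}}\right).
\eeq
There are well known arguments that $\Phi$ vanishes \cite{wen,sachdev}. Non-zero values nevertheless occur in holography \cite{gouteraux,karch14}, and $\Phi=-2/3$ is central to the scaling theory of the cuprates proposed by Hartnoll and Karch \cite{hk}. This raises the question whether an ordinary local quantum system can have $\Phi\neq0$.

Karch \cite{karch} obtained \eqref{scaling} without holography, by summing over $N$ decoupled bands whose charges vary as a power of the band edge. Scaling is exact only at $N=\infty$, and an unbounded range of charge ratios has to be supplied as input. At finite $N$ it holds approximately, in a window of energies. Karch, Limtragool and Phillips \cite{klp} extended the construction to band dependent masses, and remarked on the difficulty of finding a microscopic theory. Other routes to non-canonical currents use non-local electromagnetism \cite{lanave} or non-compact shift symmetries \cite{gnr}. The closest local examples we know of are magnets. In the ferromagnetic Heisenberg chain the field conjugate to the conserved spin scales as $T^2$, but it enters only a subleading term of the free energy \cite{nakamura}. In chains with quenched random couplings an approximate renormalization group gives effective spins that grow as a power of $1/T$ \cite{westerberg}. Neither analysis includes a vector potential.

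Here we remove the large $N$ limit. For every rational $0<\gamma\le1$ we give a translation invariant, finite range Hamiltonian on $\mathbb Z^2$, with a finite dimensional Hilbert space and an integer charge on each site, for which
\beq
\label{main}
\omega(T,\mu,B)=T^{3/2}\left[\Omega(\hat\mu,\hat B)+O(T^{\delta})\right],\qquad
\hat\mu=\frac{c\,\mu}{T^{1+\gamma/4}},\quad \hat B=\frac{c'B}{T^{(2+\gamma)/4}}
\eeq
as $T\to0$, uniformly for bounded $\hat\mu$ and $\hat B$. The constants $c,c',\delta$ are positive, and no background is subtracted from $\omega$. The function $\Omega$ is given in \eqref{Omega} and depends non-trivially on both arguments. Comparison with \eqref{scaling} gives
\beq
z=4,\qquad\theta=0,\qquad\Phi=-\gamma .
\eeq
The Hamiltonian does not depend on $T$. It binds unit charges into mobile carriers, and the temperature selects their size. To our knowledge this is the first derivation of \eqref{scaling} with $\Phi\ne0$ from a local Hamiltonian with finitely many states per site.

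Several of our tools are borrowed. Clock Hamiltonians go back to Feynman \cite{feynman}, and were made translation invariant and combined with classical tilings in \cite{gi,cpw}. In \cite{bausch} the energy of such clocks selects a period in the ground state. Tiling models that order on ever longer scales upon cooling were studied in \cite{byington}. The lattice gas of quantum hard rods is solved in \cite{ab}.

Section \ref{idea} explains the mechanism. Section \ref{general} defines a class of Hamiltonians and controls their thermal defects. Sections \ref{coil} and \ref{carriers} describe the model with $\gamma=1$, and section \ref{free} derives its free energy. We discuss the current in section \ref{current}, general $\gamma$ in section \ref{other} and the corrections to scaling in section \ref{finite}. Section \ref{comments} collects some comments.

\section{Anomalous scaling from a temperature dependent period}
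\label{idea}

Free fermions with bounded charges cannot give $\Phi<0$, however many bands they have. A level with occupation $f$ and charge $e$ contributes $e^2f(1-f)$ to $T\chi$, where $\chi=-\partial_\mu^2\omega$, and at least $2f(1-f)$ to the entropy $s$. Hence $T\chi/s\le e_{\rm max}^2/2$, while \eqref{scaling} gives $T\chi/s\sim T^{2\Phi/z}$. We therefore turn to interactions, and let them produce the large charges.

Suppose that a two dimensional system can form a crystal of $\ell\times\ell$ cells for any $\ell$. Suppose also that the low lying states of a cell have energies of order $\ell^{-z}$, charges of order $\ell^\gamma$ and fluxes of order $B\ell^{2+\gamma}$. The different $\ell$ resemble the bands of \cite{karch}, but they are now competing states of one system. The sum over $\ell$ appears in the partition function, and so the free energy is a minimum,
\beq
\label{toy}
\omega=\min_\ell\;\frac{T}{\ell^2}\,f\left(T\ell^z,\frac{\mu\ell^\gamma}{T},B\ell^{2+\gamma}\right).
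\eeq
Substituting $\ell=\lambda T^{-1/z}$ and treating $\lambda$ as continuous gives \eqref{scaling} with $\theta=0$ and $\Phi=-\gamma$.

So far this is only a plan, and it suggests three requirements. The crystal should be rigid, since freely placed walls would each add an entropy $\log\ell$. The cells should have a zero point energy, which keeps $\ell$ from collapsing to the lattice scale. Finally, a cell should hold a bounded number of carriers, or else any $\mu>0$ would fill the lattice with charge. The model below meets all three.

\section{General construction including defects and background fields}
\label{general}

Each site carries a label from a finite alphabet, and configurations of labels form an orthonormal basis. The charge of a site is an integer determined by its label, and $Q$ is the total charge. A Hamiltonian is specified by two finite lists, applied at every position.
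\begin{enumerate}
\item A \emph{rule} is a condition on the labels in a bounded window. A configuration is \emph{legal} in a region if it obeys all rules whose windows lie in that region.
\item A \emph{move} is a local rewriting of labels, and its inverse is also a move. It is \emph{allowed} if all rules whose windows contain a changed site hold both before and after. Otherwise it is \emph{blocked}.
\end{enumerate}
Our allowed moves either leave the charge of each site unchanged or transfer one unit between adjacent sites, possibly along a diagonal. We set
\beq
\label{H}
H=\sum_{\rm rules}\Pi_{\rm violated}
+\sum_{{\rm allowed}\ \{\alpha,\alpha'\}}\big(|\alpha\rangle-e^{i\varphi}|\alpha'\rangle\big)\big(\langle\alpha|-e^{-i\varphi}\langle\alpha'|\big)
+\sum_{{\rm blocked}\ \alpha\to\alpha'}|\alpha\rangle\langle\alpha| .
\eeq
Here $\alpha,\alpha'$ are the patterns before and after the move, in a neighborhood large enough to decide whether it is allowed. The phase $\varphi$ is the usual Peierls phase $\int A\cdot dl$ of the transferred charge. For one move, specified below, we add $\pi$ to it.

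Every term of $H$ is non-negative, has diameter at most some fixed $r$, and commutes with $Q$ and with every projector $\Pi_{\rm violated}$. With $\beta=1/T$, the free energy $\omega$ is the limit of $-TL^{-2}\log{\rm Tr}\,e^{-\beta(H-\mu Q)}$ on $L\times L$ squares with open boundaries. We take $B$ uniform and $|\mu|\le T$, which covers the regime of \eqref{main}. The letter $C$ denotes constants independent of temperature and system size.

We will use two consequences of the min-max principle repeatedly. Dropping non-negative terms can only increase the partition function. Restricting the Hamiltonian to a subset of the basis, that is, passing to a principal submatrix, can only decrease it.

At any $T>0$ some rules are violated, and a single violation can change the pattern far away. We now show that it is enough to understand legal configurations. For a rectangle of width $R\ge2$ and height $h\le R$, let $Z^\circ$ be the partition function over its legal configurations, with the terms of $H$ that it contains. Suppose that for some $G\le0$ and all such rectangles
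\beq
\label{rect}
\log Z^\circ\le-\beta G\,Rh+CR\log R .
\eeq
We claim that at low temperature
\beq
\label{defects}
\omega\ge G-CT^2\log^2T .
\eeq

To see this, cut the system into $R\times R$ boxes by dropping all terms that connect them. In one box, flag each row that contains the lower left corner of a violated window. The set of flagged rows is conserved, and a sector with $k$ of them costs an energy of at least $k$. The other rows form at most $k+1$ legal rectangles. Drop all remaining terms that do not lie within one of these rectangles, and sum freely over the labels in the flagged rows. Since $\beta|\mu|\le1$, each flagged row contributes at most $e^{CR}$. Using \eqref{rect} and $G\le0$, and summing over the set of flagged rows, we find for some constant $C_1$
\beq
Z_{\rm box}\le e^{-\beta GR^2+CR\log R}\left(1+e^{-\beta+C_1R\log R}\right)^R .
\eeq
Take $R$ to be the integer part of $\beta/(2C_1\log\beta)$. The bracket is then at most $1+e^{-\beta/2}$, so the free energy per site is at least $G-CT\log R/R$. This is \eqref{defects}. The error will be negligible because our $G$ is of order $T^{3/2}$.

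\section{A simple example: square cells with a coil}
\label{coil}

The labels come in three layers. The first is static, meaning that no move changes it, and it draws the crystal. For $\ell\ge3$, give each site coordinates $0\le i,j<\ell$ within a periodic array of $\ell\times\ell$ cells. The \emph{ideal background} of period $\ell$ records at each site the sign $\sigma$ of $i-j$, and which of the statements
\beq
i=0,\qquad i=\ell-1,\qquad j=0,\qquad j=\ell-1,\qquad i+j<\ell
\eeq
are true. This alphabet does not depend on $\ell$. The rules demand that every $3\times3$ window occur in some ideal background. They have the following consequences.
\begin{enumerate}
\item The sites labeled $i=0$ form full columns and those labeled $j=0$ form full rows. These \emph{lines} divide the plane into rectangular cells. The horizontal lines alone divide it into \emph{stripes}.
\item Within a cell, $\sigma$ is constant along diagonals. It is zero at the lower left corner, and a site with $\sigma=0$ is in the last column exactly when it is in the last row. So every cell bounded by four lines is a square with the ideal pattern. Cells in one row share a height and cells in one column share a width, so all these squares have the same size.
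\item On the bottom row of a stripe $\sigma=+$ away from the vertical lines, while $\sigma\neq+$ on its top row. So in a stripe of height $\ell$, any $\ell$ consecutive columns contain a vertical line.
\item Each label propagates along a row, column, diagonal or antidiagonal until it meets a line, where its value is prescribed. So a legal static pattern in a rectangle is determined by its labels near the boundary.
\end{enumerate}
We will also speak of \emph{marked} rows, and write $q(\ell)$ for their number in one stripe. Until section \ref{other} all rows are marked, and $q=\ell$.

The second layer puts one rotor in each cell. For $s=1,\dots,\ell-1$, let loop $s$ run from $(s,0)$ up to $(s,s)$, left to $(0,s)$, and back along the antidiagonal to $(s,0)$. It has $3s$ steps and encloses the area $s^2/2$. We call it marked if row $s$ is marked. The \emph{track} of the cell runs through the loops in order, stepping from $(s,0)$ to $(s+1,0)$ between them. Each visit to a site is a \emph{slot}, so there are $n=\sum_s(3s+1)$ slots. A site has at most two slots, and the static labels around it determine how they connect to their neighbors.

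Each slot holds one of the symbols $\mathsf{a},\mathsf{b},\mathsf{c},\mathsf{d}$ or one of four \emph{heads} $\mathsf h_1,\dots,\mathsf h_4$. We want the legal words on the track to be
\beq
\label{words}
\mathsf b^t\,\mathsf h_1\,\mathsf a^{n-1-t},\qquad
\mathsf b^t\,\mathsf h_2\,\mathsf c^{n-1-t},\qquad
\mathsf d^t\,\mathsf h_3\,\mathsf c^{n-1-t},\qquad
\mathsf d^t\,\mathsf h_4\,\mathsf a^{n-1-t},
\eeq
with $0\le t<n$. Local rules achieve this. Two consecutive slots must hold a pair of symbols that occurs there in \eqref{words}. The same is required of the first and last slot of each loop, which share a site. The track may not begin with $\mathsf a$ or $\mathsf c$, or end with $\mathsf b$ or $\mathsf d$. The moves are
\beq
\mathsf h_1\mathsf a\to\mathsf b\mathsf h_1,\qquad
\mathsf b\mathsf h_2\to\mathsf h_2\mathsf c,\qquad
\mathsf h_3\mathsf c\to\mathsf d\mathsf h_3,\qquad
\mathsf d\mathsf h_4\to\mathsf h_4\mathsf a,
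\eeq
together with $\mathsf h_1\to\mathsf h_2$ and $\mathsf h_3\to\mathsf h_4$ in the last slot, $\mathsf h_2\to\mathsf h_3$ and $\mathsf h_4\to\mathsf h_1$ in the first slot, and their inverses. The head runs out and back twice, and the legal words form a single cycle of length
\beq
K=4n=6\ell^2-2\ell-4 .
\eeq
The move $\mathsf h_4\to\mathsf h_1$ is the one that carries the extra phase $\pi$.

The symbol $\mathsf h_1$ has charge $+1$ on a marked loop. The site $(s,0)$ of a marked loop has an additional charge $-1$ when its first slot holds $\mathsf b$ or $\mathsf h_1$ and its last slot holds $\mathsf a$ or $\mathsf h_1$. In \eqref{words} this happens exactly when $\mathsf h_1$ is on that loop. All other charges in this layer vanish. Thus on its first pass the head borrows a unit charge from $(s,0)$, carries it around the loop and returns it. The rotor is neutral overall, and in one cycle it acquires the phase $BS$, where
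\beq
S(\ell)=\sum_{s\ {\rm marked}}\frac{s^2}{2} .
\eeq
We call it a \emph{coil}. With $\epsilon(k)=2-2\cos k$, its partition function is
\beq
\label{Zcoil}
Z_{\rm coil}(\ell)=\sum_{m\ {\rm mod}\ K}\exp\left[-\beta\,\epsilon\left(\frac{(2m+1)\pi-BS}{K}\right)\right].
\eeq
The low lying levels are of order $\ell^{-4}$, and the phase $\pi$ supplies the zero point energy that we need.

\section{Mobile carriers with a large charge}
\label{carriers}

The third layer holds \emph{beads} of two types, L and R, with at most one bead per site. An R bead in a marked row has charge 1, and all other beads are neutral. The rules are as follows.
\begin{enumerate}
\item Two beads in one row are at distance at least 4, and their types alternate. Alternation is enforced by a bit on each empty site that copies the type of the last bead to its left.
\item Beads are linked into chains. A chain starts with an R bead in the bottom row of a stripe. The successor of an R bead is an R bead directly above it, except in the top row, where it is an L bead four sites to the left. The successor of an L bead is an L bead one step down and one step to the left, except in the bottom row, where the chain ends. Every bead that does not start a chain must be a successor.
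\item Each bead is flagged as ``before'', ``after'', ``outgoing head'' or ``returning head''. Along a chain the flags read before, \dots, before, head, after, \dots, after, where either list may be empty. As an exception to rule 2, the successor of an outgoing head lies one further site to the left.
\end{enumerate}
All of these are conditions on nearby sites, and rule 1 makes predecessors unique.

In a stripe of height $\ell$, a chain with a returning head has its R beads at $(X+\ell+3,j)$ and its L beads at $(X+j,j)$, for $0\le j<\ell$ and some integer $X$. These are two sides of a triangle, whose width is tied to the height of the stripe. In a chain with an outgoing head, the head and the beads before it are displaced by one site to the right of these positions. We call a chain a \emph{carrier}. Its charge is $q(\ell)$.

A forward move passes a returning head to the previous bead, or passes an outgoing head to the next bead and shifts that bead one site to the right. At the first bead a returning head becomes outgoing and the bead shifts. At the last bead an outgoing head becomes returning. After $4\ell$ moves the carrier has advanced from $X$ to $X+1$. Its states therefore form a line, labeled by an integer $u$ with $X=\lfloor u/4\ell\rfloor$, and the moves are $u\to u\pm1$. Because \eqref{H} retains a term for blocked moves, each carrier has diagonal energy 2 whatever its surroundings. In the gauge $A_x=0$ there are no phases.

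Next we determine how close two carriers at $X\le X'$ can come. If $X'-X\le1$ their R beads violate rule 1. Otherwise let $\Delta_j$ be the signed distance in row $j$ from the R bead of the first to the L bead of the second. It differs from $X'-X+j-\ell-3$ by at most 1, and it increases by 1, 2 or 3 from one row to the next. Rule 1 requires $|\Delta_j|\ge4$, so $\Delta_j$ cannot change sign. Since $\Delta_{\ell-1}\ge-3$, it is positive, and $\Delta_0\ge4$ gives $X'-X\ge\ell+6$. Conversely, $X'-X\ge\ell+8$ is always legal. In terms of $u$,
\beq
\label{apm}
u'-u\ge a_-=4\ell^2\ \ \text{is necessary},\qquad
u'-u\ge a_+=4\ell(\ell+8)\ \ \text{is sufficient}.
\eeq
The spectrum of the carriers in a stripe is thus bracketed by those of hard rods of lengths $a_-$ and $a_+$.

We need the thermodynamics of such rods with a finite size bound. Take $n$ particles on an interval of $U$ sites, each with Hamiltonian $\sum_u(|u\rangle-|u+1\rangle)(\langle u|-\langle u+1|)$, and restrict to $u_{i+1}-u_i\ge a$. The shift $u_i\to u_i-(i-1)(a-1)$ maps this exactly to free fermions on $U'=U-(n-1)(a-1)$ sites, with levels $\epsilon(\pi m/U')$ for $0\le m<U'$. For a chemical potential $\nu$ per rod, let $P(a,\nu)>0$ be the unique solution of
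\beq
\label{P}
P=P_0\big(\nu-(a-1)P\big),\qquad
P_0(\nu')=T\int_{-\pi}^{\pi}\frac{dk}{2\pi}\log\left(1+e^{\beta(\nu'-\epsilon(k))}\right),
\eeq
and put $\nu'=\nu-(a-1)P$. The integrand decreases on $[0,\pi]$, so the grand partition function of the free fermions at $\nu'$ is at most $(1+e^{\beta\nu'})e^{\beta PU'}$. The $n$ rod partition function $Z_n$ therefore obeys
\beq
\label{rods}
e^{\beta\nu n}Z_n=e^{\beta(a-1)Pn}\,e^{\beta\nu'n}Z_n\le\left(1+e^{\beta\nu}\right)e^{\beta P(U+a-1)} .
\eeq
If $U\to\infty$ with $n/U'\to\partial P_0/\partial\nu'$, the equivalence of ensembles for free fermions shows that the bound is attained up to a factor $e^{o(U)}$. So $P$ is the pressure of the rods.

We need one more fact, which prevents very tall stripes from hiding a dense gas of beads. Any rectangular part of a stripe, of width $w$ and height $h$, satisfies
\beq
\label{beads}
\text{number of beads}\le2w+5h .
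\eeq
Indeed, take an L bead in its lowest row and the next R bead to the right, and follow both chains upward. Their distance shrinks by 1, 2 or 3 per row and never drops below 4, so it was initially larger than $h$. The lowest row thus contains at most $w/h+1$ beads of type R. Followed downward, a column of R beads shifts to the right at most once. Every row of the part therefore has at most $w/h+2$ beads of type R, and by alternation at most $2w/h+5$ beads in all.

\section{Anomalous scaling for the free energy}
\label{free}

A cell has area $\ell^2$ and corresponds to $4\ell^2$ values of $u$. This suggests the free energies per site
\beq
\label{G}
G_\pm(\ell)=-\frac{T}{\ell^2}\log Z_{\rm coil}(\ell)-4P\big(a_\pm,\mu\,q(\ell)\big).
\eeq
We now prove that the full model, with all backgrounds and all defects included, obeys
\beq
\label{sandwich}
\min\Big\{0,\inf_\ell G_-(\ell)\Big\}-CT^2\log^2T\;\le\;\omega\;\le\;\inf_\ell G_+(\ell).
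\eeq

For the upper bound, restrict the basis to the ideal background of period $\ell$. Fix legal words for the coils that meet the boundary, and keep only carriers that are away from the boundary and separated by at least $a_+$. The restricted Hamiltonian is a sum of independent coils and hard rod gases, up to boundary terms of norm $O(L)$. Hence $\omega\le G_+(\ell)$.

For the lower bound we verify \eqref{rect} with $G=\min\{0,\inf_\ell G_-(\ell)\}$. Set aside a frame of width $r$ along the boundary of the rectangle. We count only lines that cross the region inside the frame, and call a cell or stripe \emph{complete} if it is bounded on all sides, or on both sides, by such lines. Complete cells, if there are any, form a block of squares with a common side $\ell$. Let the block be $M$ cells wide and begin at column $x_0$. We call a carrier in a complete stripe \emph{interior} if $x_0\le X<x_0+(M-3)\ell$.

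Keep only the terms of $H$ that move the coils of complete cells, or that move a carrier between two interior values of $u$. Everything else is then frozen. We claim that the frozen data can take at most $e^{CR\log R}$ values and carry a charge of magnitude at most $CR$.
\begin{enumerate}
\item The frame has $O(R)$ sites. Its labels determine the static layer, and together with the beads they determine the bits on the empty sites.
\item There are $O(R)$ frozen beads. Suppose first that there is a complete cell. The incomplete stripes at the top and bottom contain $O(R)$ beads by \eqref{beads}. In a complete stripe the block reaches to within $\ell$ columns of the frame, by property 3 of the static layer. The frozen beads there lie within $O(\ell)$ columns of the two sides, so there are $O(\ell)$ of them in each of at most $R/\ell$ stripes. If there is no complete cell, there is at most one horizontal line or at most one vertical line. In the latter case property 3 forces each complete stripe to have height at least $R/2-C$. Either way the number of stripes is bounded, and \eqref{beads} applies to each. The positions and flags of $O(R)$ beads can be chosen in $e^{O(R\log R)}$ ways.
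\item A track advances to the right from each loop to the next. It can begin only next to a corner, and can end only after passing through the opposite corner. In an incomplete cell every connected piece of track therefore touches the frame, so there are $O(R)$ pieces. Each has at most one head and admits $O(R^2)$ words. The only other charged sites lie on the bottom rows of incomplete cells, and the two cases in item 2 show that there are $O(R)$ of these.
\end{enumerate}
This proves the claim.

Now fix the frozen data. Each complete cell contributes at most $Z_{\rm coil}$. By \eqref{apm}, the interior carriers of a stripe are described by a principal submatrix of the rod Hamiltonian with $a=a_-$ and $U=4\ell^2(M-3)$, and there are none if $M\le3$. We sum \eqref{rods} over at most $M+1$ values of $n$ and use $\beta|\mu|q\le\ell$. The stripe contributes at most
\beq
4\ell^2M\,\beta P(a_-,\mu q)+\ell+\log2+\log(M+1)
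\eeq
to $\log Z^\circ$. Adding the stripes and summing over the frozen data gives
\beq
\log Z^\circ\le-\beta G\times(\text{area of the block, maximized over patterns})+CR\log R .
\eeq
Since $G\le0$ and the area is at most $Rh$, this implies \eqref{rect}. The lower bound in \eqref{sandwich} follows from \eqref{defects}.

It remains to take $T\to0$. We use only that
\beq
\label{qS}
q(\ell)\sim c\,\ell^\gamma,\qquad S(\ell)\sim c'\ell^{2+\gamma}
\eeq
at large $\ell$, with $0<\gamma\le1$. When all rows are marked, $\gamma=1$, $c=1$ and $c'=1/6$. Set $\ell=\lambda T^{-1/4}$ and keep $\hat\mu$ and $\hat B$ bounded. Then $\beta\mu q\to\hat\mu\lambda^\gamma$ and $BS\to\hat B\lambda^{2+\gamma}$, while $KT^{1/2}\to6\lambda^2$ and $a_\pm T^{1/2}\to4\lambda^2$. We may replace $\epsilon(k)$ by $k^2$ in \eqref{Zcoil} and \eqref{P} by dominated convergence, because $\epsilon(k)\ge4k^2/\pi^2$ for $|k|\le\pi$. Both $T^{-3/2}G_+$ and $T^{-3/2}G_-$ therefore converge, uniformly for $\lambda$ in compact subsets of $(0,\infty)$, to
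\beq
g(\lambda)=-\frac{1}{\lambda^2}\log\Theta\big(\lambda,\hat B\lambda^{2+\gamma}\big)-4p .
\eeq
Here $\Theta$ and the rescaled pressure $p$ are defined by
\beq
\label{Thetap}
\Theta(\lambda,\phi)=\sum_{m\in\mathbb Z}e^{-((2m+1)\pi-\phi)^2/(36\lambda^4)},\qquad
p=\int_{-\infty}^\infty\frac{dk}{2\pi}\log\left(1+e^{\hat\mu\lambda^\gamma-4\lambda^2p-k^2}\right).
\eeq

We must still exclude that the infimum escapes to very small or very large $\lambda$. For small $\lambda$ we have $|BS|\le\pi/2$ and $K\le6\ell^2$, and so $Z_{\rm coil}\le Ce^{-1/(36\lambda^4)}$. Also $P\le P_0(\mu q)\le CT^{3/2}$. Hence $G_->0$ for all $\lambda$ below a fixed positive value.

For large $\lambda$ we have $Z_{\rm coil}\le C\lambda^2$. Write $\tilde p=T^{-3/2}P(a_-,\mu q)$ and $y=\beta\mu q$, so that $|y|\le C\lambda^\gamma$. The bound $P_0(\nu')\le CT^{3/2}e^{\beta\nu'}$ gives $\tilde p\le Ce^{y-3\lambda^2\tilde p}$. Either $3\lambda^2\tilde p\le|y|+2\log\lambda$, or this inequality yields $\tilde p\le C/\lambda^2$. In both cases $T^{-3/2}G_-\ge-C\lambda^{\gamma-2}$, which tends to zero.

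On the other hand $g$ is strictly negative at large $\lambda$, since $p>0$ and $\Theta$ grows like $\lambda^2$. The infima in \eqref{sandwich} are therefore attained in a fixed compact range of $\lambda$. The available values of $\lambda$ have spacing $T^{1/4}\to0$, and so $T^{-3/2}\omega$ converges to
\beq
\label{Omega}
\Omega(\hat\mu,\hat B)=\min_{\lambda>0}\left[-\frac{1}{\lambda^2}\log\Theta\big(\lambda,\hat B\lambda^{2+\gamma}\big)-4p(\lambda,\hat\mu)\right]<0 .
\eeq
This is the scaling form \eqref{main}. The rate of convergence is given in section \ref{finite}.

Both arguments of $\Omega$ matter. The pressure $p$ is positive, increases with $\hat\mu$ and diverges as $\hat\mu\to\infty$. So $\Omega$ is bounded for $\hat\mu\le0$ and unbounded for $\hat\mu>0$, and in particular it is not linear in $\hat\mu$. For the magnetic field, Poisson summation and the Jacobi triple product give, with $\eta=e^{-9\lambda^4}$,
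\beq
\Theta(\lambda,\phi)=\frac{3\lambda^2}{\sqrt\pi}\prod_{k\ge1}\left(1-\eta^{2k}\right)\left(1-2\eta^{2k-1}\cos\phi+\eta^{4k-2}\right).
\eeq
This is smallest exactly when $\phi\in2\pi\mathbb Z$. Using the minimizer at $\hat B=0$ as a trial value of $\lambda$, we get $\Omega(\hat\mu,\hat B)<\Omega(\hat\mu,0)$ for small $\hat B\ne0$.

\section{Anomalous scaling for the conserved current}
\label{current}

The free energy is concave in $\mu$, so its derivative converges along with it wherever $\Omega$ is differentiable in $\hat\mu$. The charge density is then
\beq
\rho=-c\,T^{(2-\gamma)/4}\left[\partial_{\hat\mu}\Omega+o(1)\right].
\eeq
It has dimension $2+\Phi$ instead of 2.

This charge is mobile. In the ideal background of period $\ell$, close a stripe into a ring of $M$ cells and apply a constant vector potential $A_x=A$. A carrier acquires the phase $qA$ every $4\ell$ moves, which is gauge equivalent to $qA/4\ell$ per move. The bracketing \eqref{apm} holds level by level also in the presence of phases. For $n$ hard rods on a ring of $U=4\ell^2M$ sites, the Bethe equations of \cite{ab} at vanishing anisotropy read
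\beq
\big(U-n(a-1)\big)k_j+(a-1)\sum_lk_l=2\pi I_j ,
\eeq
with distinct $I_j\in\mathbb Z+(n-1)/2$. The energy is $\sum_j\epsilon(k_j-qA/4\ell)$. Let $\ell\to\infty$ at fixed $n<M$ and fixed $q\ell A$. The choices $a=a_\pm$ give the same limit, so the levels of the carriers obey
\beq
\label{levels}
16\ell^4E\;\to\;\sum_j\left(\frac{2\pi(I_j-\bar I)}{M-n}\right)^2+n\left(\frac{2\pi\bar I}{M}-q\ell A\right)^2,\qquad \bar I=\frac1n\sum_jI_j .
\eeq
This is a Galilean invariant gas of rods with length $\ell$, mass $8\ell^2$ and charge $q$.

At the selected period $\ell\sim T^{-1/4}$, the vector potential enters through $A/T^{(1+\gamma)/4}$, and so has dimension $1-\Phi$. Every level in \eqref{levels} has curvature $nq^2/8\ell^2$ with respect to $A$. The curvature per unit area is the Drude weight \cite{kohn} of the scaling theory,
\beq
D=\frac{q\rho}{8\ell^2}\sim T^{1-\gamma/2}=T\cdot T^{(d-2-\theta+2\Phi)/z} .
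\eeq
This is the dimension that \cite{hk} assign to a frequency times a conductivity. Unlike \eqref{main}, this statement concerns the ideal background, which conducts along the stripes. We make no claim about the DC conductivity in the presence of thermal defects.

\section{A realization of other values of $\Phi$}
\label{other}

The marks affect only the charges. They do not change which moves are allowed in a complete cell or stripe. To obtain $\gamma=n_1/n_2$, with integers $1\le n_1<n_2$, it is enough to mark fewer rows. We let a Turing machine choose them, using the standard embedding of its history in a tiling.

The machine starts on a blank tape and works in stages $b=2,3,\dots$. In stage $b$ it uses a tape segment of length $b$, on which the positions of $n_2-2$ pebbles are the digits of a counter in base $b$. It runs through all $b^{n_2-2}$ values of the counter and then lengthens the segment by one. Each update is performed in a fixed number of sweeps along the segment, and so takes $\kappa b+O(1)$ steps for a constant $\kappa$. The machine signals at each update in which the lowest $n_2-1-n_1$ digits all roll over, and at every update if this number is zero. Stage $b$ then lasts $\kappa b^{n_2-1}(1+O(1/b))$ steps and produces $b^{n_1-1}$ signals. Summing over stages, the number of signals in the first $\ell$ steps is
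\beq
\label{marks}
q(\ell)=c\,\ell^\gamma\left(1+O(\ell^{-1/n_2})\right),\qquad c=\frac{1}{n_1}\left(\frac{n_2}{\kappa}\right)^\gamma .
\eeq

We enlarge the ideal background so that row $j$ of each cell displays the machine at time $j$, with its head starting at the corner. The head advances at most one site per row, so it stays in the cell. A row is marked if the machine signals at that time. The mark is recorded along the whole row, and on every slot of the corresponding loop. The alphabet is still finite, and the rules again demand that every $3\times3$ window occur in some ideal background.

These windows enforce the initial row and the transition rule of the machine, and they make the marks constant along rows and loops. So every complete cell is ideal. Each row of the history is determined by the row below it and by the boundary, so property 4 of the static layer still holds. Section \ref{free} therefore applies unchanged. Summation by parts in \eqref{marks} gives \eqref{qS} with
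\beq
c'=\frac{c\,\gamma}{2(2+\gamma)}
\eeq
and the same relative error. This establishes the scaling form \eqref{Omega} for every rational $\gamma$ in $(0,1]$.

\section{Finite $T$ effects}
\label{finite}

The corrections to scaling can be read off from \eqref{sandwich}, since only a compact range of $\lambda$ matters. On this range $K/6\ell^2$ and $a_\pm/4\ell^2$ differ from 1 by $O(T^{1/4})$. The discreteness of $\lambda$ gives an error of the same order, because $g$ is smooth. Replacing $\epsilon(k)$ by $k^2$ gives a relative error $O(T)$, and the defects give $O(T^{1/2}\log^2T)$. For $\gamma<1$ the marks add an error $O(T^{1/(4n_2)})$, by \eqref{marks}. So \eqref{main} holds with
\beq
\delta=\frac14\quad\text{for }\gamma=1,\qquad\qquad\delta=\frac1{4n_2}\quad\text{for }\gamma=\frac{n_1}{n_2}<1 .
\eeq
In a model with finitely many bands, scaling ends once $T$ falls below the scales that the bands cover. Here one fixed Hamiltonian scales more and more accurately as it is cooled.

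\section{Comments}
\label{comments}

\begin{itemize}
\item There is no conflict with charge conservation or quantization. As noted in \cite{hk}, the arguments of \cite{wen,sachdev} assume that the thermal state arises from heating a fixed scale invariant theory, and they can fail if the charges depend on a thermal length. Our models realize this possibility, since the selected period and the charge of a carrier both diverge as $T\to0$. It was also suggested in \cite{hk} that $\Phi<0$ signals an instability at low temperature. Equation \eqref{main} shows that such scaling can persist in the equilibrium free energy all the way to $T=0$.
\item Bounded charges impose a limit on $\Phi$. They imply $|\omega(T,\mu,0)-\omega(T,0,0)|\le C|\mu|$, which is compatible with a $\mu$ dependent scaling function only if $\Phi\ge\theta-d$. For $d=2$ and $\theta=0$ the negative values not excluded in this way fill $[-2,0)$, and we have realized a dense subset of $[-1,0)$. Stacking decoupled planes gives the same $z$ and $\Phi$ in any $d>2$, with $\theta=d-2$.
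\item The multi-band models \cite{karch,klp} allow a wider range of exponents. We have not obtained $\Phi>0$, other values of $z$, or the values $z=4/3$, $\Phi=-2/3$ proposed for the cuprates. The latter have $\omega\sim T^{5/2}$, which is smaller than the error in \eqref{defects}, so they would require a better treatment of defects as well as a new model.
\item The Hamiltonians are engineered. Their alphabets are large, the static layer is exactly conserved, and we have not shown that the scaling survives perturbations. The results concern the Gibbs ensemble and say nothing about how it is reached. What they establish is that locality, translation invariance, a finite number of states per site and quantized charges are together compatible with $\Phi\ne0$.
\end{itemize}

\end{document}
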